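\documentclass[a4paper]{amsart}
\usepackage{a4wide,enumerate}

\title[The Critical Exponent for Rupture between Walls]
{The Critical Exponent for Rupture \\ of a Thin Film between Non-Wetting Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\d}{{\rm d}}
\newcommand{\dx}{\,\d x}
\newcommand{\dt}{\,\d t}
\newcommand{\eps}{\varepsilon}
\newcommand{\cls}{{\mathcal C}_\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Loss of positivity is studied for the thin film equation
$\partial_tu+(u^nu_{xxx})_x=0$ in a closed one-dimensional container,
with Young's contact angle condition at two non-wetting walls.
Below an explicit and optimal mass threshold, \emph{every} positive solution
ruptures in finite time if $0<n<4$, and none does if $n\geq4$.
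The first range includes the Navier slip exponent $n=2$ and the no-slip exponent $n=3$.
Under the corresponding wall condition, finite time vacuum formation is also proved
for the Wasserstein gradient flows of the generalized Fisher informations,
including the Derrida-Lebowitz-Speer-Spohn equation.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

We study positive solutions of the following fourth order problem on the interval $(0,1)$,
\begin{align}
 \label{eq.main}
 &\partial_tu+\big(m(u)P_x\big)_x=0,\qquad P:=u^{\alpha-1}(u^\alpha)_{xx},\\
 \label{eq.bc}
 &P_x(t,0)=P_x(t,1)=0,\qquad (u^\alpha)_x(t,0)=\theta,\quad (u^\alpha)_x(t,1)=-\theta .
\end{align}
Here $1/2\leq\alpha\leq1$ and $\theta>0$.
The mobility $m$ is smooth and positive on $(0,\infty)$, and bounded near zero.
The principal example is the thin film equation
\begin{equation}
 \label{eq.tf}
 \partial_tu+(u^nu_{xxx})_x=0,
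\end{equation}
where $\alpha=1$ and $m(u)=u^n$.
In that case $u$ is the height of a liquid layer, and \eqref{eq.bc} describes
impermeable side walls that the liquid meets at an angle slightly larger than a right angle.

Equation \eqref{eq.main} has no comparison principle, so a positive solution might reach zero.
Deciding for which mobilities this happens in finite time is one of the oldest problems
on \eqref{eq.tf}. We solve it for the boundary conditions \eqref{eq.bc}:
the critical exponent is $n=4$.

\subsection*{Wall energy and gradient flow structure}
Neither mass nor energy is supplied through the boundary.
The mass $M=\int_0^1u\dx$ is conserved, and the functional
\begin{equation}
 \label{eq.F}
 F(u):=\frac1{2\alpha}\int_0^1\big|(u^\alpha)_x\big|^2\dx
 +\frac\theta\alpha\big(u(0)^\alpha+u(1)^\alpha\big)
\end{equation}
is dissipated according to
\begin{equation}
 \label{eq.diss}
 -\frac{\d}{\d t}F(u)=D(u):=\int_0^1m(u)P_x^2\dx .
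\end{equation}
The slope conditions in \eqref{eq.bc} are the natural boundary conditions of $F$.
For $\alpha=1$, the last term in \eqref{eq.F} is the cost of wetting the walls.

For $m(u)=u$, equation \eqref{eq.main} is the one-dimensional form of the family of
Wasserstein gradient flows whose existence theory and long-time behavior
were established by Matthes, McCann and Savar\'e \cite{MMS}.
Its endpoints are the Derrida-Lebowitz-Speer-Spohn (DLSS) equation, $\alpha=1/2$,
and the Hele-Shaw equation, $\alpha=1$.
Strict positivity for the DLSS equation and the rupture of thin films
are both recorded in \cite{MMS} as open questions.

\subsection*{Earlier results on positivity and rupture}
Most of the literature on \eqref{eq.tf} concerns periodic solutions or the neutral wall $\theta=0$.
In that setting Bernis and Friedman \cite{BF} proved that positivity is preserved for $n\geq4$.
Bertozzi, Brenner, Dupont and Kadanoff \cite{BBDK} lowered the bound to $7/2$.
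Recently Hilder and Jansen reached $n\geq87/38$ by a computer-assisted construction of entropies \cite{HJ2},
and they constructed rupturing solutions for $0<n<1$ \cite{HJ1}.
Formal asymptotics of King and Bowen, discussed in these two papers, suggest a threshold at $n=2$.

When height and pressure are prescribed at the boundary,
Beretta, Bertsch and Dal Passo \cite{BBD} obtained finite time rupture for $n<1/2$.
For $n=1$, Constantin, Elgindi, Nguyen and Vicol \cite{CENV} proved pinch-off
in finite or infinite time.
Rupture caused by van der Waals forces was proved by Chou and Kwong \cite{CK}.
To our knowledge, the exact critical exponent has not been determined
for any mass conserving boundary value problem for \eqref{eq.tf}.

For the DLSS equation, positive solutions were constructed locally in time
by Bleher, Lebowitz and Speer \cite{BLS}.
Matthes, Savar\'e and Schlichting \cite{MSS} have developed a well-posedness theory,
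with homogeneous Neumann conditions, that allows for vacuum.

\subsection*{Main results}
A \emph{classical solution} is a strictly positive function $u\in C^\infty([0,T)\times[0,1])$
satisfying \eqref{eq.main}\&\eqref{eq.bc}. We always take $T\in(0,\infty]$ maximal.
By standard parabolic theory \cite{Sol}, every smooth positive datum that satisfies
the compatibility conditions launches such a solution.
There are compatible data of every mass: it suffices that $u_0^\alpha$
be affine near each wall, with the prescribed slope.
After a shift in time, our results apply to any solution that is smooth and positive for small $t>0$.
We say that $u$ \emph{ruptures in finite time} if
\[
 T<\infty\qquad\text{and}\qquad\lim_{t\uparrow T}\,\min_{x}u(t,x)=0 .
\]

\begin{theorem}
 \label{thm.sharp}
 Let $\alpha=1$, $m(u)=u^n$ and $\theta>0$, and let $u$ be a classical solution of mass $M$.
 \begin{enumerate}[(a)]
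 \item If $0<n<4$ and $M<\theta/6$, then $u$ ruptures in finite time.
 \item If $n\geq4$, then $T=\infty$.
  If in addition $M<\theta/6$, then $u(t)\to6Mx(1-x)$ in $H^1(0,1)$ as $t\to\infty$,
  so that the minimum of $u$ tends to zero in infinite time.
 \end{enumerate}
\end{theorem}

No symmetry of the datum and no closeness to a special profile is assumed.
The bound on the mass is optimal, since $\theta x(1-x)+M-\theta/6$ is
a positive stationary solution when $M>\theta/6$.
In the no-slip case $n=3$, no film ruptures if $\theta=0$, by \cite{HJ2}.
Theorem \ref{thm.sharp} shows that for any $\theta>0$, however small,
all films of sufficiently small mass do.

\begin{remark}[Films over an edge]
 \upshape
 Let $b$ be the $1$-periodic extension of $-\theta x(1-x)$.
 The even $2$-periodic extension of $u$ solves
 $\partial_tu+(u^n(u+b)_{xxx})_x=0$, the equation of a film on the substrate $b$.
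 Theorem \ref{thm.sharp} thus also gives rupture, for every $0<n<4$,
 on periodic substrates of arbitrarily small Lipschitz norm.
\end{remark}

Our second theorem covers the whole family \eqref{eq.main}.
It involves a constant $M_\alpha>0$, defined in Lemma \ref{lem.stationary},
with $M_{1/2}=1/(2\pi^2)$ and $M_1=1/6$.

\begin{theorem}
 \label{thm.family}
 Let $1/2\leq\alpha\leq1$, and assume that $\liminf_{s\downarrow0}s^{-n}m(s)>0$ for some $n<2+\alpha$.
 Then every classical solution of mass $M<\theta^{1/\alpha}M_\alpha$ ruptures in finite time,
 and $T$ is bounded in terms of $\alpha$, $m$, $\theta$, $M$ and $F(u_0)$.
 For every $M>\theta^{1/\alpha}M_\alpha$ there is a positive stationary solution.
\end{theorem}

This includes $m(u)=u$ for all $\alpha$, and in particular the DLSS equation.
It also includes the full Navier slip mobility $m(u)=u^3+\lambda u^2$, $\lambda>0$.

\subsection*{The method: an entropy adapted to the walls}
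Take $\alpha=\theta=1$ and $M<1/6$.
The minimizer of $F$ is the parabola $6Mx(1-x)$.
It vanishes at the walls with slope $6M$, whereas positive solutions have slope one there.
A solution close to the minimizer must therefore bend near the wall.
Bending at length and height $r$ stores an energy of order $r$
and causes a dissipation of order $r^{n-3}$.
This suggests that the scale $r$ survives for a time $r^{4-n}$,
and these times are summable over dyadic scales precisely if $n<4$.

For $n<3$ the dissipation is bounded from below, and the proof is short.
It follows the strategy of \cite{BBD}, where rupture is deduced from
the absence of suitable equilibria.

For $n\geq3$ this lower bound fails.
Moreover, the bend might be held up by a much thinner piece of film.
Entropy estimates are the usual remedy, but the entropies of \cite{BF,BBDK}
produce the uncontrolled boundary term $u_{xx}(t,0)$.
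We show that this term cancels in one particular weighted combination of two of them.
The resulting identity \eqref{eq.entropy} bounds the time average of
\[
 W(u):=\int_0^1\omega\,u_{xx}^2\dx,\qquad\omega(x):=x(1-x).
\]
Near a wall this quantity is invariant under the natural scaling.
At a time $t_0$ where the maximal function of $W$ is bounded,
it is therefore controlled on all scales at once.
We then run an excess decay argument of De Giorgi's type (see \cite{Giu}),
with an excess that contains the height at the wall.
Its decay to zero forces $u(t_0,0)=0$.
The same scaling, with the same borderline $n=4$, appears in the work of
Cuesta, Kn\"upfer and Vel\'azquez \cite{CKV} on the lifting of a conical zero.

\subsection*{Open problems}
The assumption $\theta>0$ is essential for our rupture results.
We do not determine the critical exponent for $\theta=0$,
and we do not settle positivity for the DLSS equation on the torus or on the whole space.
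Our proofs are one-dimensional, and they do not locate the first zero.
For $\alpha<1$, scaling suggests the critical exponent $2+2\alpha$;
we prove rupture only below $2+\alpha$.

\subsection*{Plan of the paper}
Section \ref{sct.prelim} contains a continuation criterion and
a description of profiles with small dissipation.
Theorem \ref{thm.family}, which contains Theorem \ref{thm.sharp}(a) for $n<3$,
is proved in Section \ref{sct.family}.
Section \ref{sct.entropy} provides the entropy estimates and Theorem \ref{thm.sharp}(b).
The range $3\leq n<4$ is treated in Section \ref{sct.rupture}.

\section{Preliminaries}
\label{sct.prelim}

Multiplying $u$ by $\theta^{-1/\alpha}$, and rescaling time and the argument of $m$,
we may assume that $\theta=1$. We do so from now on. We write
\[
 w=u^\alpha,\qquad\beta=\frac{1-\alpha}\alpha,\qquad\text{so that}\quad w_{xx}=Pw^\beta .
\]
A bound on $F$ bounds $w$ and $u$ in $H^1(0,1)$, and hence in $C^{1/2}([0,1])$.
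Integrals without limits are taken over $(0,1)$.

\subsection{Continuation of positive solutions}

\begin{lemma}
 \label{lem.continuation}
 A classical solution with $T<\infty$ ruptures in finite time.
\end{lemma}

\begin{proof}
 By \eqref{eq.diss}, $u$ is bounded in $L^\infty(0,T;H^1)$, and the flux $m(u)P_x$
 is square integrable in space and time.
 Testing \eqref{eq.main} with a mollifier of width $r$ gives, as in \cite{BF},
 \begin{equation}
  \label{eq.holder}
  |u(t,x)-u(s,x)|\leq C\big(r^{1/2}+r^{-3/2}|t-s|^{1/2}\big).
 \end{equation}
 The choice $r=|t-s|^{1/4}$ shows that $u$ is H\"older continuous up to $t=T$.

 Suppose that $u(T)>0$, so that $u$ is bounded away from zero.
 Let $Y=\int w^\beta P^2\dx$. Since $w_{xt}=P_x=0$ at the walls,
 and $w_t=-\alpha w^{-\beta}(m(u)P_x)_x$, we find
 \[
  Y'=\int\big(2P_{xx}-\beta w^{\beta-1}P^2\big)w_t\dx
  \leq-c\int P_{xx}^2\dx+C\int\big(w_x^2P_x^2+P^4\big)\dx .
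 \]
 We have $\|w_x\|_\infty^2\leq C(1+Y)$, and $\int w^\beta P\dx=-2$ implies $\|P\|_\infty^2\leq C(1+D)$.
 Hence $Y'\leq C(1+D)(1+Y)$, and $w$ is bounded in $H^2$.
 In particular, $w$ and $w_x$ are H\"older continuous in $(t,x)$.
 The equation for $w$ is uniformly parabolic, and its only term that is nonlinear
 in the higher derivatives is a multiple of $w_{xx}^2$.
 That term is absorbed by interpolation, because $w_x$ is bounded.
 The $L^p$ and Schauder estimates of \cite{Sol} show that $w$ is smooth up to $t=T$.
 The solution can then be continued, contrary to the maximality of $T$.
\end{proof}

\subsection{Stationary and almost stationary profiles}

\begin{lemma}
 \label{lem.stationary}
 There is $M_\alpha>0$ with the following property. The problem
 \begin{equation}
  \label{eq.stationary}
  w''=Pw^\beta\ \text{ and }\ w>0\ \text{ in }(0,1),\qquad
  w'(0)=1=-w'(1),\qquad\int w^{1/\alpha}\dx=M
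 \end{equation}
 has a solution with a constant $P$ if and only if $M\geq M_\alpha$.
 For $M>M_\alpha$ the solution is positive on $[0,1]$.
\end{lemma}

\begin{proof}
 Let $\Phi''=-\Phi^\beta$, $\Phi(0)=1$, $\Phi'(0)=0$, and let $z_0$ be the first positive zero of $\Phi$.
 The slope conditions force $P<0$.
 Thus $w$ is a multiple of a translated and dilated copy of $\Phi$.
 As $|\Phi'|$ is strictly increasing on $[0,z_0]$, the maximum of $w$ lies at $x=1/2$. Therefore
 \[
  w(x)=\frac{\Phi(z|2x-1|)}{2z|\Phi'(z)|}\qquad\text{for some }z\in(0,z_0].
 \]
 Conversely, each of these functions solves the equation and has the right slopes.
 They decrease strictly with $z$ and tend to infinity as $z\downarrow0$.
 Let $M_\alpha$ be the mass for $z=z_0$.
\end{proof}

The extremal profile is $w=\pi^{-1}\sin\pi x$ for $\alpha=1/2$, and $w=\omega$ for $\alpha=1$.
This gives the values of $M_\alpha$ stated in the introduction.

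\begin{lemma}[Limits of profiles with small dissipation]
 \label{lem.limit}
 Let $u_k$ be smooth positive functions of mass $M>0$ that satisfy \eqref{eq.bc},
 with $F(u_k)$ bounded and $D(u_k)\to0$.
 Along a subsequence, $w_k$ converges uniformly to some $w\geq0$ with $\int w^{1/\alpha}\dx=M$.
 Let $(x_-,x_+)$ be a component of $\{w>0\}\cap(0,1)$.
 \begin{enumerate}[(i)]
 \item On compact subsets of $[x_-,x_+]\cap\{w>0\}$,
  $P_k$ converges uniformly to a constant $P<0$, and $w_k\to w$ in $C^2$.
 \item At each endpoint $x_\pm$, either $w$ vanishes with non-zero one-sided derivative,
  or the endpoint is a wall at which $w>0$ and the slope condition holds.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Uniform convergence follows from the $H^1$ bound.
 On a compact interval as in (i), $m(u_k)$ is bounded from below,
 so the oscillation of $P_k$ tends to zero.
 Testing $w_k''=P_kw_k^\beta$ with a fixed bump function shows that $P_k$ converges to a constant $P$.
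 Convergence in $C^2$ follows.
 Moreover $w''=Pw^\beta$, so $w\in C^2([x_-,x_+])$.

 An endpoint at which $w>0$ is a wall, and $w$ increases from it into the interval with slope one.
 Hence the maximum of $w$ on $[x_-,x_+]$ is not attained at an endpoint.
 So $w$ is not convex, which means $P<0$.
 Finally, a positive concave function has non-zero slope at an endpoint where it vanishes.
\end{proof}

\section{Rupture for Weakly Degenerate Mobilities}
\label{sct.family}

When $n<2+\alpha$, a small dissipation preserves a non-zero slope
down to arbitrarily small heights.
The boundary condition then passes to the limit in Lemma \ref{lem.limit}
even at a wall where $w$ vanishes.

\begin{proof}[Proof of Theorem \ref{thm.family}]
 The last assertion is contained in Lemma \ref{lem.stationary}. Let $M<M_\alpha$.
 We claim that $D\geq c>0$ for all smooth positive profiles of mass $M$
 that satisfy \eqref{eq.bc} and $F\leq F(u_0)$.
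 Then \eqref{eq.diss} gives $T\leq F(u_0)/c$, and Lemma \ref{lem.continuation} finishes the proof.

 If the claim fails, we are in the situation of Lemma \ref{lem.limit}.
 Increasing $n$ if necessary, we may assume $\alpha<n<2+\alpha$. Then
 \[
  0<\nu:=\frac{n-\alpha}{2\alpha}<\frac1\alpha=1+\beta .
 \]
 Suppose that $w(x_-)=0$, and let $a>0$ be the right derivative of $w$ at $x_-$.
 Fix $\eta\in(0,a/2)$. Take $x_1>x_-$ so close to $x_-$ that $|w'(x_1)-a|<\eta/2$
 and $\delta:=2w(x_1)\leq1$.
 For large $k$, let $[y_k,x_1]\subset[0,x_1]$ be the maximal interval on which $|w_k'-a|\leq\eta$.
 On this interval $w_k'\geq a/2$ and $w_k\leq\delta$, so we may use $s=w_k$ as variable of integration:
 \[
  |P_k(x)|\leq|P_k(x_1)|+D(u_k)^{1/2}\Big(C\int_{w_k(x)}^\delta s^{-n/\alpha}\,\d s\Big)^{1/2}
  \leq Cw_k(x)^{-\nu}.
 \]
 Here $C$ is independent of $x_1$, provided $k$ is large. Consequently
 \[
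  |w_k'(y_k)-w_k'(x_1)|\leq\int_{y_k}^{x_1}|P_k|w_k^\beta\dx\leq C\delta^{1+\beta-\nu},
 \]
 which is less than $\eta/2$ if $x_1$ is close enough to $x_-$.
 Then $|w_k'(y_k)-a|<\eta$, and maximality implies $y_k=0$.
 It follows that $|1-a|\leq\eta$ and $w_k(x_1)\geq ax_1/2$.
 Letting $k\to\infty$, then $x_1\downarrow x_-$ and $\eta\downarrow0$, we obtain $x_-=0$ and $a=1$.

 The same argument applies at $x_+$.
 Together with Lemma \ref{lem.limit}(ii), this shows that $w$ solves \eqref{eq.stationary}.
 That is impossible for $M<M_\alpha$.
\end{proof}

\section{Entropy Estimates with Wall Corrections}
\label{sct.entropy}

In the rest of the paper $\alpha=1$ and $m(u)=u^n$ with $n\geq3$.
The slope conditions say that $u_x=\omega'$ at both walls.
For any smooth density $G(x,u)$, a classical solution satisfies
\[
 \frac{\d}{\d t}\int G(x,u)\dx=\int\Psi\,u_{xxx}\dx,\qquad
 \Psi:=u^n\,\partial_x\big[G_u(x,u)\big].
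\]
We shall choose $G$ in such a way that $\Psi$ vanishes at the walls. Then
\begin{equation}
 \label{eq.general}
 \frac{\d}{\d t}\int G(x,u)\dx=-\int\Psi_x\,u_{xx}\dx .
\end{equation}

\subsection{A scale invariant estimate}

\begin{lemma}[Fundamental entropy identity]
 \label{lem.entropy}
 Let
 \[
  S(u):=\int\Big(\frac{u^{3-n}}{(n-2)(n-3)}+\frac{\omega\,u^{2-n}}{n-2}\Big)\dx,
 \]
 where the first term is replaced by $-\log u$ if $n=3$. Along any classical solution,
 \begin{equation}
  \label{eq.entropy}
  \frac{\d}{\d t}S(u)+\int\big(u+(n-1)\omega\big)u_{xx}^2\dx
  =n-\frac43+(4-n)\int u_x^2\dx+2\big(u(t,0)+u(t,1)\big).
 \end{equation}
 In particular, there is a constant $C$, depending on $n$ and $u_0$, such that
 \begin{equation}
  \label{eq.W}
  \int_0^tW(u(s))\,\d s\leq C(1+t)\qquad\text{for all }t<T.
 \end{equation}
\end{lemma}

\begin{proof}
 Here $G_u=-u^{2-n}/(n-2)-\omega u^{1-n}$, and therefore
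 \[
  \Psi=u(u_x-\omega')+(n-1)\omega u_x .
 \]
 This vanishes at the walls. Since $\omega''=-2$,
 \[
  \Psi_x=\big(u+(n-1)\omega\big)u_{xx}+u_x^2+(n-2)\omega'u_x+2u .
 \]
 The slope conditions give
 \begin{gather*}
  \int u_x^2u_{xx}\dx=-\frac23,\qquad
  \int\omega'u_xu_{xx}\dx=-1+\int u_x^2\dx,\\
  \int uu_{xx}\dx=-u(t,0)-u(t,1)-\int u_x^2\dx .
 \end{gather*}
 Inserting these into \eqref{eq.general} yields \eqref{eq.entropy}.
 Its right-hand side is bounded in terms of $F(u_0)$,
 and $S$ is bounded from below because $u$ is bounded. This proves \eqref{eq.W}.
\end{proof}

\subsection{Convergence of global solutions}

\begin{lemma}
 \label{lem.convergence}
 If $T=\infty$ and $M<1/6$, then $u(t)\to u_*:=6M\omega$ in $H^1(0,1)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
 By \eqref{eq.diss} and \eqref{eq.W} there are times $s_k\in[k,2k]$ such that
 $u_k:=u(s_k)$ satisfies $W(u_k)+kD(u_k)\leq C$.
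 Let $\bar u$ be a limit as in Lemma \ref{lem.limit}.
 The bound on $W$ gives convergence in $C^1_{\rm loc}(0,1)$, and also
 \[
  |u_k'(x)|\leq C\big(1+|\log\omega(x)|^{1/2}\big).
 \]
 By dominated convergence, $u_k\to\bar u$ in $H^1(0,1)$.

 The function $\bar u$ is non-negative and $C^1$, so its derivative vanishes at any interior zero.
 By Lemma \ref{lem.limit}(ii) it is positive on $(0,1)$, and thus it is a parabola.
 If $\bar u(0)>0$, then $\bar u'(0)=1$.
 Together with $\bar u(1)\geq0$, this gives $\bar u\geq\omega+\bar u(0)(1-x^2)$, contradicting $M<1/6$.
 Hence $\bar u(0)=0$, likewise $\bar u(1)=0$, and so $\bar u=u_*$.

 Since $F$ is monotone in time, $F(u(t))\to F(u_*)$. The claim follows from the identity
 \[
  F(u)-F(u_*)=\frac12\int(u-u_*)_x^2\dx+(1-6M)\big(u(0)+u(1)\big),
 \]
 which holds for all profiles of mass $M$.
\end{proof}

\subsection{Positivity for $n\geq4$}
We now correct the Bernis-Friedman entropy $\int u^{2-n}\dx$
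in the region where $\omega$ is small compared with $u$.

\begin{proof}[Proof of Theorem \ref{thm.sharp}(b)]
 Fix a non-negative $\zeta_0\in C_c^\infty([0,\infty))$ with $\zeta_0(s)=s$ near zero.
 For a small $\delta>0$, put $\zeta(s)=\delta\zeta_0(s/\delta)$ and
 \[
  G(x,u)=\int_u^\infty z^{1-n}\Big(\frac1{n-1}+\zeta\big(\omega(x)/z\big)\Big)\d z\ \geq\ c\,u^{2-n}.
 \]
 With $s=\omega/u$ and $A(s)=(n-1)\zeta(s)+s\zeta'(s)$, one computes
 \begin{align*}
  \Psi&=(1+A)u_x-\omega'\zeta',\\
  \Psi_x&=(1+A)u_{xx}+\frac{(A'u_x-\omega'\zeta'')(\omega'-su_x)}u+2\zeta' .
 \end{align*}
 At the walls $s=0$, and so $\Psi=u_x-\omega'=0$.
 We have $|A|+|sA'|\leq C\delta$, and $u$ is bounded. Young's inequality thus gives
 \begin{equation}
  \label{eq.psi}
  |\Psi_x-u_{xx}|\leq C\delta\Big(|u_{xx}|+\frac{u_x^2}u\Big)+\frac{C_\delta}u,
 \end{equation}
 where $C$ does not depend on $\delta$.

 Set $N=\int u_{xx}^2\dx$, $Z=\int u_x^4u^{-2}\dx$ and $R=\int u^{-2}\dx$.
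 Since $u$ takes the value $M$ somewhere,
 \[
  \max u^{-1}\leq M^{-1}+\int|u_x|u^{-2}\dx\leq M^{-1}+Z^{1/4}R^{3/4}.
 \]
 Integrating the derivative of $u_x^3/u$, we obtain
 \[
  Z=3\int\frac{u_x^2u_{xx}}u\dx+\frac1{u(t,0)}+\frac1{u(t,1)}
  \leq3(NZ)^{1/2}+2M^{-1}+2Z^{1/4}R^{3/4}.
 \]
 Hence $Z\leq C(N+R+1)$. For $\delta$ small enough, \eqref{eq.general} and \eqref{eq.psi} imply
 \[
  \frac{\d}{\d t}\int G\dx\leq-\frac N2+C(1+R).
 \]
 As $n\geq4$ and $u$ is bounded, $R\leq C\int G\dx$.
 By Gronwall's lemma, $R$ is bounded on bounded time intervals.
 If $u(t)$ attains its minimum $\mu$ at $x_0$, then $u\leq\mu+C|x-x_0|^{1/2}$,
 and so $R\geq c\log(1+c\mu^{-2})$.
 Thus $\mu$ cannot tend to zero in finite time, and $T=\infty$ by Lemma \ref{lem.continuation}.
 The convergence statement is Lemma \ref{lem.convergence}.
\end{proof}

\section{Rupture for $3\leq n<4$}
\label{sct.rupture}

Throughout this section we fix $\kappa\in(0,1/6]$ and set
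\[
 \gamma:=\frac{4-n}2\in\Big(0,\frac12\Big].
\]
Constants depend only on $n$ and $\kappa$ unless indicated otherwise.
Equation \eqref{eq.tf} and the boundary conditions at $x=0$ are invariant under the scaling
\begin{equation}
 \label{eq.scaling}
 u^{(\rho)}(t,x):=\rho^{-1}u(\rho^{2\gamma}t,\rho x).
\end{equation}

\begin{definition}
 For $\Lambda>0$, let $\cls$ be the set of smooth positive solutions of \eqref{eq.tf}
 on $[-1,0]\times[0,1]$ with $u_x(t,0)=1$, $u_{xxx}(t,0)=0$ and
 \[
  \int_{-\tau}^0\int_0^1x\,u_{xx}^2\dx\dt\leq\Lambda\tau\qquad\text{for all }\tau\in(0,1].
 \]
 No condition is imposed at $x=1$. We call $u\in\cls$ \emph{$(a,\eps)$-flat} if
 \[
  \int_0^1\big(u_x(t,x)-a\big)^2\dx+u(t,0)\leq\eps^2\qquad\text{for all }t\in[-1,0].
 \]
\end{definition}

If $u\in\cls$ and $0<\rho\leq1$, then $u^{(\rho)}\in\cls$ with the same $\Lambda$.
The main statement of this section is the following.

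\begin{theorem}[Improvement of flatness]
 \label{thm.flat}
 There are $\rho\in(0,1)$ and $B>0$, and for each $\Lambda>0$ there is $\eps_0>0$,
 with the following property.
 If $u\in\cls$ is $(a,\eps)$-flat, where $2\kappa\leq a\leq1-2\kappa$ and $0<\eps\leq\eps_0$,
 then $u^{(\rho)}$ is $(a',\eps/2)$-flat for some $a'$ with $|a'-a|\leq B\eps$.
\end{theorem}

Its proof is prepared by three lemmas.

\subsection{The local energy estimate}
Fix a smooth $\psi:[0,\infty)\to[0,1]$ with $\psi=1$ on $[0,1/2]$ and $\psi=0$ on $[1,\infty)$.
For $0<r\leq1$ and a real number $a$, let $\psi_r(x)=\psi(x/r)$ and
\[
 e_{r,a}(t):=\frac12\int\psi_r^4\,(u_x-a)^2\dx+(1-a)\,u(t,0).
\]

\begin{lemma}
 \label{lem.local}
 Let $u\in\cls$ satisfy $\kappa x\leq u\leq2x$ for $r/2\leq x\leq r$. Then
 \[
  e_{r,a}'+\frac12\int\psi_r^4u^nu_{xxx}^2\dx\leq Cr^{-2\gamma}\int_{r/2}^r(u_x-a)^2\dx .
 \]
\end{lemma}

\begin{proof}
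 Let $g=u_x-a$ and $J=u^nu_{xxx}$, so that $g_t=-J_{xx}$ and $J(t,0)=0$.
 Two integrations by parts produce the boundary term $(1-a)J_x(t,0)$.
 It cancels against $(1-a)u_t(t,0)$, which leaves
 \[
  e_{r,a}'=-\int u^ng_{xx}\,(\psi_r^4g)_{xx}\dx .
 \]
 The function $\chi=r\psi_r\psi_r'$ is supported in $[r/2,r]$, where $u$ is comparable to $r$.
 By Young's inequality,
 \[
  e_{r,a}'+\frac34\int\psi_r^4u^ng_{xx}^2\dx
  \leq Cr^{n-2}\int\chi^2g_x^2\dx+Cr^{n-4}\int_{r/2}^rg^2\dx .
 \]
 One more integration by parts gives
 $\int\chi^2g_x^2\dx\leq2\int\chi^2|gg_{xx}|\dx+4\int\chi_x^2g^2\dx$.
 Since $\chi^2\leq C\psi_r^2$, a second application of Young's inequality concludes the proof.
\end{proof}

\subsection{Absence of concentration at the wall}
The next lemma concerns a single time.
It shows that the layer in which the slope passes from one to $a$
carries only a negligible part of the excess.

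\begin{lemma}
 \label{lem.static}
 Let $K\geq1$ and $2\kappa\leq a\leq1-2\kappa$.
 Let $u\in C^3([0,1/2])$ be positive, with $u'(0)=1$ and
 \[
  \int_0^{1/2}(u'-a)^2\dx+u(0)\leq\eps^2,\qquad
  \int_0^{1/2}u^n(u''')^2\dx\leq K\eps^2,\qquad
  \int_0^{1/2}x(u'')^2\dx\leq K .
 \]
 If $\eps$ is small enough, depending on $K$, then for all $\delta\in(0,1/2]$
 \[
  \int_0^\delta(u'-a)^2\dx+u(0)\leq C_K\big(\delta^\gamma\eps^2+\eps^{2/(1-\gamma)}\big).
 \]
\end{lemma}

\begin{proof}
 For small $\eps$ we have $u\leq1$ on $[0,1/2]$, and $u\geq\kappa/4$ on $[1/4,1/2]$.
 Interpolation on the latter interval gives $|u'(1/2)-a|+|u''(1/2)|\leq C_K\eps<\kappa/2$.
 Since $u'(0)-a\geq2\kappa$, there is a largest $\ell\in(0,1/2)$ with $|u'(\ell)-a|=\kappa$.
 On $[\ell,1/2]$ we have $\kappa\leq u'\leq1$.

 For $y\in[\ell,1/2]$, Taylor's formula reads
 \[
  u'(y)=u'(\tfrac12)-(\tfrac12-y)u''(\tfrac12)+\int_y^{1/2}(x-y)u'''(x)\dx .
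 \]
 Since $x-y\leq u(x)/\kappa$ and $2-n=2\gamma-2$, the substitution $s=u(x)$ gives
 \[
  \int_y^{1/2}(x-y)^2u^{-n}\dx\leq\kappa^{-3}\int_{u(y)}^1s^{2\gamma-2}\,\d s\leq Cu(y)^{\gamma-1}.
 \]
 By the Cauchy-Schwarz inequality,
 \begin{equation}
  \label{eq.slope}
  |u'(y)-a|^2\leq C_K\,\eps^2\,u(y)^{\gamma-1}\qquad\text{for }\ell\leq y\leq1/2 .
 \end{equation}
 Since $u(y)\geq\kappa(y-\ell)$, the integral of $(u'-a)^2$ over $\{\ell<y<\delta\}$
 is at most $C_K\delta^\gamma\eps^2$.

 It remains to treat $(0,\ell)$. Put $\tau=\eps^{2/(1-\gamma)}$,
 and choose $\ell'\in(\ell,1/2)$ with $|u'(\ell')-a|=\kappa/2$.
 By \eqref{eq.slope}, $u(\ell)\leq u(\ell')\leq C_K\tau$, and hence $\ell'-\ell\leq C_K\tau$.
 The third hypothesis now yields
 \[
  \frac{\kappa^2}4\leq\Big(\int_\ell^{\ell'}|u''|\dx\Big)^2\leq K\,\frac{\ell'-\ell}\ell ,
 \]
 so that $\ell\leq C_K\tau$.
 The same hypothesis gives $|u'(x)|\leq1+(K\log(\ell/x))^{1/2}$ for $0<x<\ell$. Therefore
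 \[
  \int_0^\ell(u'-a)^2\dx+u(0)\leq C_K\ell+u(\ell)\leq C_K\tau .\qedhere
 \]
\end{proof}

\subsection{The linearized equation}

\begin{lemma}
 \label{lem.linear}
 Let $\kappa\leq a\leq1$. Let $v$ be continuous on $[-1,0]\times[0,1/2]$, and assume that
 \begin{equation}
  \label{eq.linear}
  v_t+a^n(x^nv_{xxx})_x=0
 \end{equation}
 in the sense of distributions in the interior.
 Assume also that $v(t,0)=0$ and $\|v_x(t)\|_{L^2(0,1/2)}\leq1$ for all $t$.
 Then there is a number $b$ such that
 \[
  |b|\leq B,\qquad|v_x(t,x)-b|\leq B\big(x^\gamma+|t|\big)
  \quad\text{on }[-\tfrac12,0]\times(0,\tfrac14],
 \]
 where $B$ depends only on $n$ and $\kappa$.
\end{lemma}

\begin{proof}
 We have $|v|\leq x^{1/2}$. By interior parabolic regularity, $v$ is smooth on $(-1,0]\times(0,1/2)$,
 with bounds on compact subsets that do not depend on $v$.
 It suffices to prove that
 \begin{equation}
  \label{eq.linbound}
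  |v_x|+|v_{xt}|+x^{1-\gamma}|v_{xx}|\leq C\qquad\text{on }[-\tfrac12,0]\times(0,\tfrac14].
 \end{equation}
 To this end we may replace $v$ by a one-sided mollification in time, defined for $t\in[-7/8,0]$,
 as long as $C$ does not depend on the mollifier.

 \smallskip\noindent
 \underline{Step 1: Integration in space.}
 Suppose that, on some time interval and for some $p\in[1/2,1]$,
 \begin{equation}
  \label{eq.p}
  |\partial_t^jv|\leq C_jx^p\qquad\text{for }0<x\leq\tfrac14\text{ and all }j\geq0 .
 \end{equation}
 Each $z=\partial_t^jv$ solves \eqref{eq.linear}, so $x^nz_{xxx}=c(t)+O(x^{p+1})$.
 If $c(t)\neq0$, then $z$ is unbounded at $x=0$, because $n\geq3$.
 Hence $c(t)=0$ and $z_{xxx}=O(x^{p+2\gamma-3})=O(x^{p+\gamma-3})$.
 Integrating from $x=1/4$ gives $z_{xx}=O(x^{p+\gamma-2})$.
 Two further integrations, together with $z(t,0)=0$, yield \eqref{eq.p}
 for every exponent $p'\leq1$ with $p'<p+\gamma$.
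 After finitely many repetitions we reach $p=1$, and then
 \begin{equation}
  \label{eq.z}
  |z|\leq Cx,\qquad|z_x|\leq C,\qquad|z_{xx}|\leq Cx^{\gamma-1},\qquad|x^nz_{xxx}|\leq Cx^2 .
 \end{equation}
 These constants depend only on the $C_j$ and on the interior bounds.
 The mollified solution satisfies \eqref{eq.p} with $p=1/2$,
 so \eqref{eq.z} holds, for the moment with constants that depend on the mollifier.

 \smallskip\noindent
 \underline{Step 2: Uniform bounds on the time derivatives.}
 Let $\chi$ be a cutoff with $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[3/8,1/2]$.
 The functions $y_j=\partial_t^j(\chi v)_x$ satisfy
 \[
  \partial_ty_j+a^n(x^n\partial_x^2y_j)_{xx}=f_j,
 \]
 where $f_j$ is supported in $1/4\leq x\leq3/8$ and is bounded by the interior estimates.
 We test with $y_j$ and with $y_{j+1}=\partial_ty_j$.
 By \eqref{eq.linear} and \eqref{eq.z}, all boundary terms at $x=0$ vanish.
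 With $N_j=a^n\int_0^{1/2}x^n(\partial_x^2y_j)^2\dx$ we obtain, in the norm of $L^2(0,1/2)$,
 \[
  \frac12\frac{\d}{\d t}\|y_j\|^2+N_j=\langle f_j,y_j\rangle,\qquad
  \|y_{j+1}\|^2+\frac12N_j'=\langle f_j,y_{j+1}\rangle .
 \]
 Fix times $-3/4=t_0<t_1<\dots<-1/2$.
 Multiplying these identities by cutoffs in time, we find
 \[
  \int_{t_{j+1}}^0\|y_{j+1}\|^2\dt\leq C_j\Big(1+\int_{t_j}^0\|y_j\|^2\dt\Big).
 \]
 Since $\|y_0\|\leq C$, induction bounds all $y_j$ in $L^2(-1/2,0;L^2)$,
 and hence in $L^\infty(-1/2,0;L^2)$, independently of the mollifier.
 As $\partial_t^jv(t,0)=0$, this gives \eqref{eq.p} on $[-1/2,0]$ with $p=1/2$ and uniform constants.
 Step 1 now yields \eqref{eq.linbound}.
\end{proof}

\subsection{Improvement of flatness}

\begin{proof}[Proof of Theorem \ref{thm.flat}]
 Take $B$ from Lemma \ref{lem.linear}.
 The number $\rho$ will be fixed at the end, in terms of $n$ and $\kappa$ only;
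 we require from the start that $\rho\leq1/8$ and $\rho^{2\gamma}\leq1/4$.
 If no suitable $\eps_0$ exists, there are $(a_k,\eps_k)$-flat solutions $u_k\in\cls$
 for which the conclusion fails, with $\eps_k\to0$ and $a_k\to a\in[2\kappa,1-2\kappa]$.

 \smallskip\noindent
 \underline{Step 1: Compactness.}
 Let $v_k=(u_k-a_kx)/\eps_k$. Then $\|\partial_xv_k(t)\|_{L^2}\leq1$ and $0<v_k(t,0)\leq\eps_k$.
 In particular $u_k\to ax$ uniformly,
 and Lemma \ref{lem.local} applies at each fixed radius once $k$ is large.
 With $r=1$ and slope $a_k$ it gives
 \begin{equation}
  \label{eq.Dk}
  \int_{-1}^0\int_0^{1/2}u_k^n(\partial_x^3v_k)^2\dx\dt\leq C .
 \end{equation}
 Since $\partial_tv_k=-(u_k^n\partial_x^3v_k)_x$, the functions $v_k$ satisfy \eqref{eq.holder} uniformly.
 A subsequence converges uniformly on $[-1,0]\times[0,1/2]$ to a function $v$.
 By \eqref{eq.Dk}, $v_k$ is bounded in $L^2(-1,0;H^3(\delta,1/2))$ for each $\delta>0$.
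 Thus $\partial_xv_k\to v_x$ in $L^2((-1,0)\times(\delta,1/2))$,
 and $v$ satisfies the hypotheses of Lemma \ref{lem.linear}. With $b$ from that lemma,
 \begin{equation}
  \label{eq.vb}
  |v_x-b|\leq C\rho^\gamma\qquad\text{on }[-2\rho^{2\gamma},0]\times(0,2\rho].
 \end{equation}
 Put $a_k'=a_k+b\eps_k$, and let $e_k$ denote the local energy $e_{2\rho,a_k'}$ of $u_k$.

 \smallskip\noindent
 \underline{Step 2: A good initial time.}
 By \eqref{eq.Dk} and the definition of $\cls$, there are times $t_k\in[-2\rho^{2\gamma},-\rho^{2\gamma}]$
 at which $u_k(t_k)$ satisfies the hypotheses of Lemma \ref{lem.static},
 with $K$ depending on $\rho$ and $\Lambda$ but not on $k$.
 We may assume that $t_k\to\bar t$.
 For each $\delta\in(0,\rho)$, the sequence $v_k(t_k)$ is bounded in $H^3(\delta,1/2)$,
 and so it converges to $v(\bar t)$ in $C^1([\delta,1/2])$.
 We use \eqref{eq.vb} on $(\delta,2\rho)$ and Lemma \ref{lem.static} on $(0,\delta)$.
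 Since $2/(1-\gamma)>2$, the result is
 \[
  \limsup_{k\to\infty}\eps_k^{-2}e_k(t_k)\leq C\rho^{1+2\gamma}+C_K\delta^\gamma+B^2\delta .
 \]
 The last two terms disappear as $\delta\downarrow0$, and the dependence on $K$ disappears with them.

 \smallskip\noindent
 \underline{Step 3: Propagation in time.}
 We apply Lemma \ref{lem.local} with $r=2\rho$ and slope $a_k'$. For $t_k\leq t\leq0$,
 \[
  \eps_k^{-2}e_k(t)\leq\eps_k^{-2}e_k(t_k)
  +C\rho^{-2\gamma}\int_{-2\rho^{2\gamma}}^0\int_\rho^{2\rho}(\partial_xv_k-b)^2\dx\,\d s .
 \]
 By Step 1 and \eqref{eq.vb}, the limit of the last term is at most $C\rho^{1+2\gamma}$.
 For large $k$ we have $1-a_k'\geq\kappa$, and therefore
 \[
  \limsup_{k\to\infty}\ \sup_{-\rho^{2\gamma}\leq t\leq0}\ \frac1{\rho\,\eps_k^2}
  \Big(\int_0^\rho(\partial_xu_k-a_k')^2\dx+u_k(t,0)\Big)\leq C_*\rho^{2\gamma},
 \]
 where $C_*$ depends only on $n$ and $\kappa$.
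 Fix $\rho$ with $C_*\rho^{2\gamma}<1/4$.
 Then $u_k^{(\rho)}$ is $(a_k',\eps_k/2)$-flat for large $k$, and $|a_k'-a_k|\leq B\eps_k$.
 This is a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(a)]
 The case $n<3$ is covered by Theorem \ref{thm.family}.
 Let $3\leq n<4$ and $M<1/6$.
 By Lemma \ref{lem.continuation} it suffices to exclude $T=\infty$, so suppose that $u$ is global.
 Put $a_0=6M$, and choose $\kappa$ with $3\kappa\leq a_0\leq1-3\kappa$.

 By \eqref{eq.W} and the weak type estimate for the Hardy-Littlewood maximal function,
 the set of $t_0\in[N,2N]$ at which
 \begin{equation}
  \label{eq.maximal}
  \int_{t_0-\tau}^{t_0}W(u(t))\dt\leq\frac\Lambda2\,\tau\qquad\text{for all }\tau\in(0,1]
 \end{equation}
 fails has measure at most $CN/\Lambda$. Here $C$ depends on $u_0$, but not on $N\geq1$.
 We fix $\Lambda>C$. Then \eqref{eq.maximal} holds for arbitrarily large times $t_0$.
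 Let $\eps_0$ be given by Theorem \ref{thm.flat}, and set
 $\eps=\min\{1,\eps_0,\kappa/(2B)\}$ and $r=\eps/2$.

 For $t_0$ as in \eqref{eq.maximal}, define
 \[
  U_0(t,x)=r^{-1}u(t_0+r^{2\gamma}t,rx).
 \]
 Since $x\leq2\omega(x)$ on $[0,1/2]$, we have $U_0\in\cls$.
 By Lemma \ref{lem.convergence}, as $t_0\to\infty$,
 \[
  \sup_{-1\leq t\leq0}\Big(\int_0^1(\partial_xU_0-a_0)^2\dx+U_0(t,0)\Big)
  \longrightarrow\int_0^1(2a_0rx)^2\dx<\eps^2 .
 \]
 We fix $t_0$ so large that $U_0$ is $(a_0,\eps)$-flat.

 Now let $U_{j+1}=U_j^{(\rho)}$.
 By Theorem \ref{thm.flat} and induction, $U_j\in\cls$ is $(a_j,2^{-j}\eps)$-flat,
 where $|a_{j+1}-a_j|\leq2^{-j}B\eps$.
 The induction continues indefinitely, because $|a_j-a_0|\leq2B\eps\leq\kappa$
 keeps $a_j$ in $[2\kappa,1-2\kappa]$. In particular,
 \[
  u(t_0,0)=r\rho^j\,U_j(0,0)\leq r\rho^j4^{-j}\eps^2\qquad\text{for all }j .
 \]
 Hence $u(t_0,0)=0$, which contradicts the positivity of $u$.
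\end{proof}

\end{document}
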